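\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{fac}[equation]{Fact}
\newtheorem{pro}[equation]{Proposition}
\newtheorem*{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{dfi}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_{m}}
\newcommand{\h}{\mathrm{H}}
\newcommand{\Sg}{\mathrm{Sg}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ca}{\mathrm{ca}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Var}{\mathrm{Var}}
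\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\Man}{\mathrm{Man}}
\newcommand{\DAe}{\mathbf{DA}^{\mathrm{eff}}}
\newcommand{\AnDAe}{\mathbf{AnDA}^{\mathrm{eff}}}
\newcommand{\bti}{\mathrm{Bti}^{*}}
\newcommand{\rbti}{\mathrm{Bti}_{*}}
\newcommand{\HNe}{\mathbf{H}^{\mathrm{eff}}_{\mathrm{N}}}
\newcommand{\HN}{\mathbf{H}_{\mathrm{N}}}
\newcommand{\HAe}{\mathbf{H}^{\mathrm{eff}}_{\mathrm{A}}}
\newcommand{\HA}{\mathbf{H}_{\mathrm{A}}}
\newcommand{\cHAe}{\mathcal{H}^{\mathrm{eff}}_{\mathrm{A}}}
\newcommand{\GN}{\mathcal{G}_{\mathrm{N}}}
\newcommand{\GA}{\mathcal{G}_{\mathrm{A}}}
\newcommand{\sN}{s_{\mathrm{N}}}
\newcommand{\sA}{s_{\mathrm{A}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tot}{Tot}

\title{A cellular comparison of motivic Galois groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

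\begin{document}

\begin{abstract}
  Choudhury and Gallauer proved that the motivic Galois groups which
  Nori and Ayoub attach to a subfield of $\CC$ are isomorphic, over any
  principal ideal domain of coefficients. We give a short proof of this
  theorem. We write Ayoub's effective bialgebra as a filtered colimit
  of homology groups of finite complexes of affine varieties, and
  compute these groups cellularly. This shows that the two effective
  bialgebras are already isomorphic.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Two motivic Galois groups}
Let $k$ be a field with an embedding into $\CC$. The motivic Galois
group of $k$ is meant to consist of those symmetries of the singular
homology of $k$-varieties which respect every operation of geometric
origin. This idea has been turned into a definition in two ways.

Nori lists the operations explicitly: maps of pairs, boundary maps of
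triples, and products. The matrix coefficients of relative homology
groups, subject to the resulting relations, form a bialgebra $\HNe$.
Inverting the coefficient of the Tate motive gives a Hopf algebra
$\HN$, whose spectrum is Nori's group $\GN$.

Ayoub~\cite{Ay1} starts from the triangulated category of motives. He
applies the Betti realization to the motive representing Betti
cohomology, and shows that the zeroth homology of the resulting complex
is a Hopf algebra $\HA$. Its spectrum is Ayoub's group $\GA$. Here too
there is an effective version $\HAe$, of which $\HA$ is a localization.

\subsection*{Main result}
We prove the following statement (Theorem~\ref{thm:main}).

\begin{thmintro}
  For every principal ideal domain $\Lambda$ of coefficients there is a
  canonical isomorphism of bialgebras $\HNe\cong\HAe$. It induces an
  isomorphism of Hopf algebras $\HN\cong\HA$, and hence an isomorphism
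  of affine group schemes over $\Lambda$,
  \[
    \GA\cong\GN .
  \]
\end{thmintro}

The isomorphism of Hopf algebras is the main theorem of Choudhury and
Gallauer \cite[Thm.~9.1]{CG}. The effective statement, which does not
appear there, comes with our method.

The proof in~\cite{CG} constructs a morphism of Hopf algebras in each
direction. One comes from the six functors and their compatibility with
the Betti realization, the other from a monoidal realization of
triangulated motives in complexes of Nori motives. To compare the two,
the authors build models for the motives of normal crossings pairs,
prove a duality statement for them, and analyse Ayoub's explicit model
of the Betti spectrum. None of these steps occurs below.

We know of no other proof of the theorem in this generality; later work
such as~\cite{RT} uses it as an input. Two related results should be
mentioned. With rational coefficients, Nori's category is the universal
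abelian category attached to the Betti realization of geometric motives
\cite[Ch.~10]{HM}, \cite{BHP}. This again rests on a realization
functor into Nori motives, for which see~\cite{Har}. And
Pridham~\cite{Pri} describes Ayoub's bialgebra as a derived tensor
product over a category of varieties, and discusses its relation to
Nori's. That description is our starting point.

\subsection*{About the proof}
Let $B$ be the functor which extends singular chains from varieties to
complexes of presheaves, and let $E$ be the presheaf of singular
cochains. Then $\HAe=\h_{0}(BE)$. By cohomological descent it makes no
difference whether we work with smooth varieties, all varieties, or
affine varieties. We use each of the last two options once.
\begin{itemize}
\item With all varieties available, the motive of a pair $(X,Z)$ is
  just the presheaf $\Lambda(X)/\Lambda(Z)$. Maps, boundaries and
  products are visible on these presheaves, which gives a morphism of
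  bialgebras $\varphi:\HNe\to\HAe$.
\item Resolving $E$ by affine varieties presents $\HAe$ as a filtered
  colimit of groups $\h_{0}(BM)$, with $M$ a finite complex of affine
  varieties. By the Basic Lemma, $M$ has a skeletal filtration whose
  graded pieces are sums of Nori's generators. Every matrix coefficient
  of $M$ in degree $0$ is then one of the zeroth graded piece, so
  $\varphi$ is surjective. The cellular complex also makes $\HAe$ a
  comodule over $\HNe$, and this yields a linear left inverse of
  $\varphi$.
\end{itemize}
Since the left inverse only has to be linear, we never need to make
cellular filtrations compatible with products.

Several ingredients are borrowed. The presentation of Nori's bialgebra
by symbols follows Kontsevich's formal periods, as treated by Huber and
M\"uller-Stach~\cite[\S2]{HM0}. That a topological realization only
depends on smooth varieties was shown, for presheaves on complex
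schemes, by Blanc~\cite{Bla}; Lemma~\ref{lem:descent} is a linear
version of his result. Cellular filtrations on complexes of affine
varieties, the resulting comodule structures, and the fact that cells
generate are due to Nori; see~\cite[Ch.~9]{HM}. The flatness of $\HAe$
is deduced in~\cite{CG} from a computation of
Ayoub~\cite[Cor.~1.27]{Ay2} based on the rigidity theorem. We include
proofs of what we need of all these, so that no statement of~\cite{CG}
is used.

The external inputs are the constructions of the two groups, including
Ayoub's theorem that $\HA$ is a localization of $\HAe$, and some
classical results: resolution of singularities, cohomological descent,
the Basic Lemma, Jouanolou's trick and, when $\Lambda$ is not a field,
Artin's comparison theorem.

\subsection*{Outline of the article}
Nori's group is recalled in~\S\ref{sec:N}. In~\S\ref{sec:B} we prove
the descent lemma and relate $B$ to the Betti realization of motives.
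Ayoub's group is recalled in~\S\ref{sec:A}, and $\varphi$ is defined
in~\S\ref{sec:phi}. Cellular filtrations are the subject
of~\S\ref{sec:cell}, and the theorem is proved in~\S\ref{sec:main}.

\subsection*{Notation and conventions}
Throughout, $k\subset\CC$ is a subfield and $\Lambda$ is a principal
ideal domain. Varieties are reduced quasi-projective $k$-schemes. They
form a category $\Var$, in which fibre products are the reduced
scheme-theoretic ones. The full subcategories of smooth and of affine
varieties are $\Sm$ and $\Aff$.

We write $\Sg(X)$ for the singular chain complex of the space $X^{\an}$
of complex points, and $\h_{n}(X,Z)$ for relative singular homology.
Coefficients are in $\Lambda$ unless indicated. We use freely that
$X^{\an}$ has the homotopy type of a finite CW-complex and can be
triangulated compatibly with finitely many closed
subvarieties~\cite{Hir}.

Complexes are indexed homologically, with $(A[n])_{i}=A_{i+n}$, and
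$\D(\Lambda)$ is the derived category of $\Lambda$-modules. Monoidal
means symmetric monoidal. Comodules are left comodules, and coactions
are denoted by $\ca$.

\section{Nori's Galois group}\label{sec:N}

We recall the definition, in the version used in~\cite[\S2]{CG}, and
rewrite it in terms of generators and relations.

A \emph{good pair} is a triple $v=(X,Z,n)$, where $Z$ is a closed
subvariety of a variety $X$, the complement $X\setminus Z$ is smooth,
and $\h_{\bullet}(X,Z;\Z)$ is free and concentrated in degree $n$. The
module $\h(v):=\h_{n}(X,Z)$ is then free of finite rank. Good pairs are
the vertices of a directed graph with two kinds of edges:
\begin{itemize}
\item an edge $(X,Z,n)\to(X',Z',n)$ for each morphism of pairs;
\item a boundary edge $(X,Z,n)\to(Z,W,n-1)$.
\end{itemize}
An edge $e:v\to v'$ induces a linear map $e_{*}:\h(v)\to\h(v')$.

For a finite full subgraph $F$, let $\End(\h|_{F})$ be the algebra of
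families of endomorphisms $(a_{v})_{v\in F}$ of the modules $\h(v)$
which commute with the edges. \emph{Nori's effective bialgebra} is
\[
  \HNe=\varinjlim_{F}\End(\h|_{F})^{\vee}.
\]
For $\gamma\in\h(v)$ and $\omega\in\h(v)^{\vee}$, the functional
$a\mapsto\omega(a_{v}\gamma)$ is an element $[v,\gamma,\omega]$ of
$\HNe$, which we call a \emph{symbol} of $v$. Symbols are bilinear in
$(\gamma,\omega)$, and for every edge $e:v\to v'$ they satisfy
\begin{equation}\label{eq:Nrel}
  [v',e_{*}\gamma,\omega']=[v,\gamma,\omega' e_{*}].
\end{equation}

\begin{lem}\label{lem:presentation}
  Let $N$ be the quotient of $\bigoplus_{v}\h(v)\otimes\h(v)^{\vee}$ by
  the relations~\eqref{eq:Nrel}. Then $\HNe$ is the quotient of $N$ by
  its torsion submodule.
\end{lem}
\begin{proof}
  The analogous module $N_{F}$ for a finite subgraph is finitely
  generated, and its dual is $\End(\h|_{F})$. Hence
  $\End(\h|_{F})^{\vee}=N_{F}^{\vee\vee}$ is $N_{F}$ modulo torsion.
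  Now pass to the colimit.
\end{proof}

In particular $\HNe$ is flat, so kernels, as well as colimits, of
$\HNe$-comodules are formed on the underlying modules.

Since the symbols span $\HNe$, its bialgebra structure is determined by
the following two properties.
\begin{itemize}
\item[(N1)] Each $\h(v)$ is a comodule, with
  $\ca(\gamma)=\sum_{i}[v,\gamma,b_{i}^{*}]\otimes b_{i}$. Here
  $(b_{i})$ is a basis and $(b_{i}^{*})$ is the dual basis.
\item[(N2)] The comodule $\h(\Spec k,\emptyset,0)$ is trivial, and the
  K\"unneth isomorphism $\h(v)\otimes\h(v')\to\h(v\times v')$ is a
  morphism of comodules, where
  \[
    v\times v'=(X\times X',\,Z\times X'\cup X\times Z',\,n+n').
  \]
\end{itemize}

\begin{dfi}
  Let $\sN\in\HNe$ be the group-like element giving the coaction on the
  rank one module $\h(\Gm,\{1\},1)$. \emph{Nori's Hopf algebra} is
  $\HN=\HNe[\sN^{-1}]$, and \emph{Nori's motivic Galois group} is
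  $\GN=\Spec\HN$.
\end{dfi}

\section{Betti realization for presheaves}\label{sec:B}

In this section we extend singular chains to complexes of presheaves on
all varieties, and show that this extension computes the Betti
realization of motives.

\subsection{Construction}
Let $\mathcal{C}$ be one of $\Var$, $\Sm$, $\Aff$, or the category
$\Man$ of complex manifolds. We write $\D(\mathcal{C})$ for the derived
category of presheaves of $\Lambda$-modules on $\mathcal{C}$, and
$\Lambda(X)$ for the presheaf freely generated by $\Hom(-,X)$.

A complex is \emph{semi-free} if its terms are direct sums of
presheaves $\Lambda(X)$, and the summands can be well-ordered so that
the differential maps each into the sum of the earlier ones. The
ordering exists automatically if the complex is bounded below. A
semi-free complex is \emph{finite} if it has finitely many summands in
total. We recall three standard facts. Every complex has a semi-free
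resolution. Morphisms in $\D(\mathcal{C})$ out of a semi-free complex
are homotopy classes of chain maps. A semi-free complex is the filtered
union of its finite subcomplexes, meaning those spanned by finitely
many of the summands.

Define
\[
  B_{\mathcal{C}}:\D(\mathcal{C})\to\D(\Lambda),\qquad
  K\mapsto K\otimes^{\mathrm{L}}_{\mathcal{C}}\Sg .
\]
Concretely, one replaces each $\Lambda(X)$ by $\Sg(X)$ in a semi-free
resolution of $K$, and takes the direct sum total complex. Being a
derived tensor product, $B_{\mathcal{C}}$ is triangulated, and its
homology commutes with direct sums and filtered colimits. If $K$ has
homology in degrees $\geq m$ then so does $B_{\mathcal{C}}K$. The
identity $\Lambda(X)\otimes\Lambda(Y)=\Lambda(X\times Y)$ and the
Eilenberg--Zilber map make $B_{\mathcal{C}}$ monoidal. Its right
adjoint sends $A$ to the complex of presheaves $\Hom(\Sg(-),A)$.

We abbreviate $B=B_{\Var}$ and put
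\[
  E=\Hom(\Sg(-),\Lambda)\in\D(\Var).
\]
Let $\varepsilon:BE\to\Lambda$ be the counit of the adjunction. Thus
each morphism $\omega:BM\to\Lambda$ equals
$\varepsilon\circ B(\omega^{\sharp})$ for a unique
$\omega^{\sharp}:M\to E$ in $\D(\Var)$.

\subsection{Descent}
By a \emph{cover} of a variety $X$ we mean a finite family
$(Y_{i}\to X)$ in $\Var$ such that $\coprod Y_{i}\to X$ is a composite
of surjective morphisms, each of which is \'etale or proper. Covers are
stable under base change and composition, so they define a topology on
$\Var$. A morphism of complexes of presheaves is a \emph{local
equivalence} if it induces isomorphisms on the sheafified homology
presheaves.

\begin{fac}[{\cite[5.3.5]{Del}}]\label{fac:descent}
  Let $(Y_{i}\to X)$ be a cover, and let $Y_{\bullet}$ be the \v{C}ech
  nerve of $\coprod Y_{i}\to X$. Then $\Tot\Sg(Y_{\bullet})\to\Sg(X)$
  is a quasi-isomorphism.
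\end{fac}

Indeed, the reference states that proper surjections, maps with local
sections, and their composites are of cohomological descent. This gives
an isomorphism on cohomology with any constant coefficients. Taking
$\Q/\Z$ we get the assertion for $\Lambda=\Z$, and hence in general.

\begin{lem}\label{lem:descent}
  The functor $B$ inverts local equivalences. In particular, it inverts
  every morphism which is a quasi-isomorphism on all smooth affine
  varieties.
\end{lem}
\begin{proof}
  By resolution of singularities, every variety has a cover by smooth
  affine varieties. So the second assertion follows from the first.
  Call a presheaf \emph{negligible} if its sheafification is zero. We
  have to show that $BK=0$ whenever the homology presheaves of $K$ are
  negligible.

  For a cover $\mathcal{U}=(Y_{i}\to X)$, let $F_{\mathcal{U}}$ be the
  cokernel of $\bigoplus_{i}\Lambda(Y_{i})\to\Lambda(X)$. It is
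  negligible. The complex
  \[
    \cdots\to\bigoplus_{i,j}\Lambda(Y_{i}\times_{X}Y_{j})
    \to\bigoplus_{i}\Lambda(Y_{i})\to\Lambda(X)
  \]
  is a semi-free resolution of $F_{\mathcal{U}}$, because the \v{C}ech
  nerve of a map of sets is homotopy equivalent to the image of that
  map. Therefore $BF_{\mathcal{U}}=0$, by Fact~\ref{fac:descent}.

  Now let $F$ be any negligible presheaf. Each section of $F$ vanishes
  on some cover, so there is an exact sequence
  \[
    0\to F'\to\bigoplus_{\alpha} F_{\mathcal{U}_{\alpha}}\to F\to0,
  \]
  in which $F'$ is again negligible. Hence
  $\h_{i}(BF)\cong\h_{i-1}(BF')$. Negative homology groups of this kind
  vanish, so induction on $i$, for all negligible presheaves at once,
  gives $BF=0$.

  Finally, let $K$ have negligible homology. By the previous step, $B$
  kills all bounded truncations of $K$. Thus
  $B(\tau_{\geq a}K)\cong B(\tau_{\geq b}K)$ for all $b\geq a$. The
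  right-hand side has no homology below degree $b$, and $b$ is
  arbitrary, so $B(\tau_{\geq a}K)=0$. As $K$ is the filtered union of
  the $\tau_{\geq a}K$, we get $BK=0$.
\end{proof}

\subsection{Effective motives}
The category $\DAe$ of effective Morel--Voevodsky motives is the
monoidal Bousfield localization $Q:\D(\Sm)\to\DAe$ at the Nisnevich (or
\'etale) local equivalences and the maps
$\Lambda(\A^{1}\times X)\to\Lambda(X)$. The choice of topology plays no
role below. The category $\AnDAe$ is obtained in the same way from
$\D(\Man)$, using open coverings and the open unit disk.

The constant presheaf functor $\D(\Lambda)\to\AnDAe$ is a monoidal
equivalence \cite[Thm.~1.8]{Ay0}. The effective Betti realization
\[
  \bti:\DAe\to\D(\Lambda)
\]
is defined as analytification, $\Lambda(X)\mapsto\Lambda(X^{\an})$,
followed by the inverse of this equivalence. We denote its right
adjoint by $\rbti$.

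Let $\rho:\D(\Var)\to\DAe$ be restriction to $\Sm$ followed by $Q$. It
is a monoidal triangulated functor.

\begin{pro}\label{pro:betti}
  There is an isomorphism $\bti\circ\rho\cong B$ of monoidal
  triangulated functors. Moreover $\rbti\Lambda=\rho E$, and the counit
  $\bti\rbti\Lambda\to\Lambda$ corresponds to $\varepsilon$.
\end{pro}
\begin{proof}
  The proof of Lemma~\ref{lem:descent} applies equally to manifolds and
  open coverings. Together with homotopy invariance, it shows that
  $B_{\Man}$ factors through $\AnDAe$. The induced monoidal functor is
  left inverse to the constant presheaf functor, since
  $\Sg(\mathrm{pt})\simeq\Lambda$. It is therefore an inverse of that
  equivalence, and we obtain $\bti\circ Q\cong B_{\Sm}$.

  Restriction $i^{*}:\D(\Var)\to\D(\Sm)$ has a monoidal left adjoint
  $i_{!}$, which regards a semi-free complex on $\Sm$ as one on $\Var$.
  Clearly $Bi_{!}=B_{\Sm}$. The counit $i_{!}i^{*}K\to K$ is a monoidal
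  transformation, and a quasi-isomorphism on smooth varieties. By
  Lemma~\ref{lem:descent} it induces the last isomorphism in
  \[
    \bti\rho K\cong B_{\Sm}i^{*}K=Bi_{!}i^{*}K\cong BK .
  \]

  Let $Q_{*}$ be the fully faithful right adjoint of $Q$. Passing to
  right adjoints in $\bti\circ Q\cong B_{\Sm}$ gives
  $Q_{*}\rbti\Lambda=i^{*}E$, with counit the evaluation of cochains on
  chains. Applying $Q$ proves the second assertion.
\end{proof}

In particular, for a singular variety $X$ the presheaf $\Lambda(X)$,
restricted to $\Sm$, has Betti realization $\Sg(X)$. This point is left
open in~\cite[\S5]{CG}, where the six functors are used instead.

\section{Ayoub's Galois group}\label{sec:A}

\subsection{Definition}
Put $\cHAe=\bti\rbti\Lambda\in\D(\Lambda)$. We recall the structure
that Ayoub puts on this object.

\begin{fac}[{\cite[\S1, \S2.1, Cor.~2.105, Thm.~2.14]{Ay1}}]
  \label{fac:ayoub}\mbox{}
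  \begin{enumerate}
  \item The object $\cHAe$ is a commutative bialgebra in $\D(\Lambda)$,
    and $\bti$ lifts to a monoidal functor with values in
    $\cHAe$-comodules. The coaction on $\bti M$ is
    \[
      \bti M\to\bti\rbti\bti M\cong\cHAe\otimes^{\mathrm{L}}\bti M .
    \]
    Here the first map comes from the unit of the adjunction. The
    second comes from an isomorphism
    $\bti\rbti A\cong\cHAe\otimes^{\mathrm{L}}A$ which is natural in
    $A$ and is the evident one for $A=\Lambda$.
  \item The homology of $\cHAe$ vanishes in negative degrees. Hence
    $\HAe:=\h_{0}(\cHAe)$ is a bialgebra over $\Lambda$.
  \item The same construction for the stable category of motives gives
    a Hopf algebra $\HA$. The canonical morphism of bialgebras
    $\HAe\to\HA$ identifies $\HA$ with $\HAe[\sA^{-1}]$. Here $\sA$ is
    the group-like element giving the coaction on
    $\bti(T[2])\cong\Lambda$, where $T=\Lambda(\A^{1})/\Lambda(\Gm)$.
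  \end{enumerate}
\end{fac}

\emph{Ayoub's motivic Galois group} is $\GA=\Spec\HA$. The vanishing
in~(2) will also drop out of our argument; see
Remark~\ref{rem:connective}.

\subsection{Matrix coefficients}
By Proposition~\ref{pro:betti} we have $\cHAe=BE$, so that
\[
  \HAe=\h_{0}(BE).
\]

\begin{dfi}
  Let $M\in\D(\Var)$, let $\gamma\in\h_{0}(BM)$, and let
  $\omega:BM\to\Lambda$ be a morphism in $\D(\Lambda)$. The
  \emph{matrix coefficient} $\langle M,\gamma,\omega\rangle\in\HAe$ is
  the image of $\gamma$ under $B(\omega^{\sharp}):BM\to BE$.
\end{dfi}

Matrix coefficients are bilinear in $(\gamma,\omega)$. For
$f:M\to M'$ in $\D(\Var)$ we have
$(\omega'\circ Bf)^{\sharp}=\omega'^{\sharp}\circ f$, and so
\begin{equation}\label{eq:Arel}
  \langle M',f_{*}\gamma,\omega'\rangle
  =\langle M,\gamma,\omega'\circ Bf\rangle .
\end{equation}

The description of the coaction on $BM=\bti\rho M$ in
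Fact~\ref{fac:ayoub}(1) gives
$(\id\otimes\omega)\circ\ca=B(\omega^{\sharp})$, by naturality in $A$.
Suppose that $BM$ is a free module with finite basis $(b_{i})$, placed
in degree $0$. Taking $\h_{0}$, we see that this module is an
$\HAe$-comodule with
\begin{equation}\label{eq:Acoaction}
  \ca(\gamma)=\sum_{i}\langle M,\gamma,b_{i}^{*}\rangle\otimes b_{i}.
\end{equation}

\subsection{Flatness}
The next lemma has no content if $\Lambda$ is a field.

\begin{lem}\label{lem:flat}
  The $\Lambda$-module $\HAe$ is torsion-free.
\end{lem}
\begin{proof}
  Indicate the coefficients by a subscript. Since $\Sg(X)_{\Z}$ is
  homotopy equivalent to a bounded complex of free groups of finite
  rank, $E_{\Lambda}=E_{\Z}\otimes^{\mathrm{L}}\Lambda$. Hence
  $(BE)_{\Lambda}=(BE)_{\Z}\otimes^{\mathrm{L}}\Lambda$. There is no
  homology in negative degrees, so
  $(\HAe)_{\Lambda}=(\HAe)_{\Z}\otimes\Lambda$. As flatness is stable
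  under base change, we may assume $\Lambda=\Z$.

  Let $\ell$ be a prime. In view of the exact sequence
  \[
    \h_{1}(B(E/\ell))\to\h_{0}(BE)\xrightarrow{\ \ell\ }\h_{0}(BE),
  \]
  it suffices to show that $B(E/\ell)$ is concentrated in degree $0$.
  We use Artin's comparison theorem, together with the invariance of
  \'etale cohomology under extensions of algebraically closed fields
  and its compatibility with limits \cite[XVI.4.1, XVI.1.6,
  VII.5.8]{SGA4}. They show that the homology presheaf of $E/\ell$ in
  degree $-i$ is
  \[
    X\mapsto\h^{i}(X^{\an};\F_{\ell})
    =\varinjlim_{L}\h^{i}_{\et}(X_{L},\F_{\ell}),
  \]
  where $L\subset\CC$ runs through the finite Galois extensions of $k$.

  For $i>0$ the presheaf $X\mapsto\h^{i}_{\et}(X_{L},\F_{\ell})$ is
  \'etale locally zero, because the finite morphism $X_{L}\to X$ has no
  higher direct images. For $i=0$ it receives a map from
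  $\Z(\Spec L)/\ell$, which sends a morphism $X\to\Spec L$ to the
  characteristic function of its graph. This map is bijective whenever
  $X$ is connected and admits a morphism to $\Spec L$, so it is a local
  equivalence. Lemma~\ref{lem:descent} now gives
  \[
    \h_{j}(B(E/\ell))=\varinjlim_{L}\h_{j}((\Spec L)^{\an};\F_{\ell}).
  \]
  The spaces on the right are finite sets, so this vanishes for
  $j\neq0$.
\end{proof}

\section{Motives of pairs}\label{sec:phi}

We now construct the comparison morphism. To a good pair $v=(X,Z,n)$ we
attach
\[
  R(v)=\bigl(\Lambda(X)/\Lambda(Z)\bigr)[n]\in\D(\Var).
\]
The map $\Lambda(Z)\to\Lambda(X)$ is injective, so
$BR(v)=(\Sg(X)/\Sg(Z))[n]$. This is the module $\h(v)$ placed in
degree~$0$.

\begin{pro}\label{pro:phi}
  There is a unique linear map $\varphi:\HNe\to\HAe$ such that
  \[
    \varphi[v,\gamma,\omega]=\langle R(v),\gamma,\omega\rangle .
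  \]
  It is a morphism of bialgebras, and $\varphi(\sN)=\sA$.
\end{pro}
\begin{proof}
  For every edge $e:v\to v'$, the map $e_{*}$ is induced by a morphism
  $R(v)\to R(v')$ in $\D(\Var)$. For a morphism of pairs this is clear.
  For a boundary edge take, with the appropriate sign, the connecting
  morphism of the exact sequence
  \[
    0\to\Lambda(Z)/\Lambda(W)\to\Lambda(X)/\Lambda(W)
    \to\Lambda(X)/\Lambda(Z)\to0 .
  \]
  By~\eqref{eq:Arel}, the elements $\langle R(v),\gamma,\omega\rangle$
  therefore satisfy the relations~\eqref{eq:Nrel}. So $\varphi$ exists
  and is unique, by Lemmas~\ref{lem:presentation} and~\ref{lem:flat}.

  Comparing (N1) with~\eqref{eq:Acoaction}, we see that $\varphi$
  carries Nori's coaction on $\h(v)$ to Ayoub's. The coefficients
  $c(\gamma,\omega)=(\id\otimes\omega)\ca(\gamma)$ of any comodule with
  finite basis $(b_{i})$ have counit $\omega(\gamma)$ and coproduct
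  $\sum_{i}c(\gamma,b_{i}^{*})\otimes c(b_{i},\omega)$. Hence $\varphi$
  is a morphism of coalgebras.

  The identity $\Lambda(X)\otimes\Lambda(X')=\Lambda(X\times X')$
  induces a morphism $R(v)\otimes R(v')\to R(v\times v')$. (The tensor
  product is already derived, since these presheaves have free values.)
  The monoidal structure of $B$ is the Eilenberg--Zilber map, so $B$
  takes this morphism to the K\"unneth isomorphism, up to sign.
  Similarly, $B$ inverts the projection from the unit object to
  $R(\Spec k,\emptyset,0)$. By Fact~\ref{fac:ayoub}(1), Ayoub's
  coactions thus satisfy (N2) as well. The coefficients of a tensor
  product of comodules are the products of the coefficients of the
  factors. Hence $\varphi$ is a morphism of algebras.

  Finally, $\Lambda(\A^{1})/\Lambda(\{1\})$ vanishes in $\DAe$.
  Therefore $T[2]\cong\rho R(\Gm,\{1\},1)$, which gives
  $\varphi(\sN)=\sA$.
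\end{proof}

\section{Basic Lemma, and cellular complexes}\label{sec:cell}

The geometric input for the bijectivity of $\varphi$ is the following
result of Beilinson and Nori. We draw two consequences from it, one for
good pairs and one for complexes of affine varieties.

\begin{fac}[{Basic Lemma; \cite[Lem.~3.3]{Bei}, \cite{Nor},
    \cite[\S2.5]{HM}}]\label{fac:basic}
  Let $X$ be an affine variety of dimension $n$. Every closed
  subvariety of dimension $<n$ is contained in a closed subvariety $Z$
  of dimension $<n$ for which $\h_{\bullet}(X,Z;\Z)$ is free and
  concentrated in degree~$n$.
\end{fac}

\subsection{Cells}
A \emph{cell} is a good pair $(X,Z,n)$ with $X$ affine, $\dim X\leq n$
and $\dim Z<n$; the empty variety has dimension $-\infty$. A
\emph{cellular filtration} of an affine variety $X$ is an increasing
sequence $(X_{p})_{p\in\Z}$ of closed subvarieties, equal to $X$ for
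large $p$, such that every $(X_{p},X_{p-1},p)$ is a cell. In particular
$X_{p}=\emptyset$ for $p<0$.

\begin{lem}\label{lem:filtration}
  Let $(Y_{p})$ be an increasing sequence of closed subvarieties of an
  affine variety $X$, with $\dim Y_{p}\leq p$. Then $X$ has a cellular
  filtration with $X_{p}\supset Y_{p}$ for all $p$, and $X_{p}=X$ for
  $p\geq\dim X$.
\end{lem}
\begin{proof}
  We use descending induction on $p$. If $\dim X_{p}<p$, put
  $X_{p-1}=X_{p}$. Otherwise apply the Basic Lemma to $X_{p}$ and the
  union of $Y_{p-1}$ with the singular locus of $X_{p}$.
\end{proof}

We will use the usual algebra of cellular homology. Let $A$ be a
complex of modules with a finite increasing filtration $(A_{n})$, and
suppose that the homology of $A_{n}/A_{n-1}$ is a free module $C_{n}$
concentrated in degree $n$. The long exact sequences give the following
statements.
\begin{itemize}
\item[(C1)] We have $\h_{i}(A_{n})=0$ for $i>n$, and
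  $\h_{i}(A/A_{n})=0$ for $i\leq n$. Moreover
  $\Hom_{\D(\Lambda)}(A_{-1},\Lambda)=0$.
\item[(C2)] The connecting maps make $C_{\bullet}$ a complex. Its
  module of $n$-cycles is $\h_{n}(A_{n})$, and
  $\h_{n}(A_{n})\to\h_{n}(A)$ induces an isomorphism
  $\h_{n}(C_{\bullet})\cong\h_{n}(A)$, natural for filtered maps.
\end{itemize}

\begin{pro}\label{pro:cells}
  Every symbol of a good pair is a symbol of a cell.
\end{pro}
\begin{proof}
  Let $e:v\to v'$ be an edge between good pairs.
  Relation~\eqref{eq:Nrel} allows two moves. If $e_{*}$ is surjective,
  every symbol of $v'$ is a symbol of $v$. If $e_{*}$ is split
  injective, every symbol of $v$ is a symbol of $v'$. Both conditions
  are stable under extension of scalars, so we check them with integral
  coefficients.

  Let $(X,Z,n)$ be a good pair; we may assume $n\geq0$. By Jouanolou's
  trick \cite[Lem.~1.5]{Jou} there is a torsor $X'\to X$ under a vector
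  bundle with $X'$ affine. The pulled back pair is good and has the
  same homology, so we may assume that $X$ is affine.

  Choose a closed embedding $X\subset\A^{N}$ whose coordinates include
  equations for $Z$. Then $Z=X\cap L$ for a linear subspace $L$. Put
  $Y=X\cup L$. By excision, and because $\h_{\bullet}(\A^{N},L)=0$, the
  edges
  \[
    (X,Z,n)\to(Y,L,n)\leftarrow(\A^{N},Y,n+1)
  \]
  join good pairs and induce isomorphisms.

  Now choose a cellular filtration $(Y_{p})$ of $Y$ and consider
  \[
    (\A^{N},Y,n+1)\xleftarrow{\ e\ }(\A^{N},Y_{n},n+1)
    \xrightarrow{\ \partial\ }(Y_{n},Y_{n-1},n).
  \]
  The last term is a cell. It remains to see that the middle term is
  good, that $e_{*}$ is surjective, and that $\partial_{*}$ is split
  injective. By (C1), the map
  $\h_{i}(\A^{N},Y_{n})\to\h_{i}(\A^{N},Y)$ is injective for $i\leq n$
  and surjective for $i=n+1$. So its source vanishes for $i\leq n$. The
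  source is the reduced homology group $\tilde{\h}_{i-1}(Y_{n})$, so it
  vanishes for $i>n+1$ too. Finally, the triple
  $(\A^{N},Y_{n},Y_{n-1})$ gives an exact sequence
  \[
    0\to\h_{n+1}(\A^{N},Y_{n})\xrightarrow{\ \partial_{*}\ }
    \h_{n}(Y_{n},Y_{n-1})\to\h_{n}(\A^{N},Y_{n-1}).
  \]
  The last group is free. Indeed, it is $\Z$ if $n=0$, and otherwise it
  is a subgroup of $\h_{n-1}(Y_{n-1})$, which is free by (C2). Hence
  $\partial_{*}$ is split injective and its source is free.
\end{proof}

\subsection{Complexes of affine varieties}
An \emph{affine complex} is a finite semi-free complex $M$ on $\Var$
whose summands $\Lambda(X^{a})$ all have $X^{a}$ affine. We write $|a|$
for the degree in which $\Lambda(X^{a})$ sits. The differential of $M$,
and any chain map between affine complexes, is a matrix of linear
combinations of morphisms of varieties.

A \emph{cellular structure} on $M$ is a cellular filtration of each
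$X^{a}$ such that all morphisms occurring in the differential preserve
the filtrations. A chain map between complexes with cellular structures
is \emph{cellular} if all morphisms occurring in it preserve the
filtrations.

\begin{lem}\label{lem:structure}
  Every affine complex $M$ has a cellular structure. Given finitely
  many chain maps to $M$ from affine complexes with cellular
  structures, it can be chosen so that these maps are cellular.
\end{lem}
\begin{proof}
  We filter the $X^{a}$ in order of decreasing degree. Only finitely
  many morphisms with target $X^{a}$ occur in the differential and in
  the given maps, and their sources are already filtered. Let $Y_{p}$
  be the closure of the union of the images of the $p$th steps of these
  filtrations, and apply Lemma~\ref{lem:filtration}.
\end{proof}

Fix a cellular structure on $M$, and define the \emph{$n$-skeleton}
\[
  W_{n}M=\bigoplus_{a}\Lambda(X^{a}_{n-|a|})\subset M .
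\]
The differential lowers the degree by one and preserves the filtrations
of the $X^{a}$, so it maps $W_{n}M$ into $W_{n-1}M$. Thus the skeleta
are subcomplexes, and $\gr_{n}M=W_{n}M/W_{n-1}M$ has zero differential.
Writing $v^{a}_{p}$ for the cell $(X^{a}_{p},X^{a}_{p-1},p)$, we find
\begin{equation}\label{eq:gr}
  \gr_{n}M=\bigoplus_{a}R(v^{a}_{n-|a|})[-n].
\end{equation}
The subcomplexes $BW_{n}M$ therefore form a finite filtration of $BM$
to which (C1) and (C2) apply, with
\[
  C_{n}(M)=\bigoplus_{a}\h(v^{a}_{n-|a|}).
\]

For a cell $v=(X,Z,n)$, let $M_{v}$ be the affine complex
$\Lambda(Z)\to\Lambda(X)$, with $\Lambda(X)$ in degree $-n$. It is a
resolution of $R(v)$.

\begin{pro}\label{pro:comodule}
  The modules $\h_{0}(BM)$, for $M$ an affine complex, carry
  $\HNe$-comodule structures with the following properties.
  \begin{enumerate}
  \item Every chain map induces a morphism of comodules.
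  \item For a cell $v$, the isomorphism $\h_{0}(BM_{v})\to\h(v)$ is one
    of comodules.
  \end{enumerate}
\end{pro}
\begin{proof}
  Choose a cellular structure on $M$. By (N1), each $C_{n}(M)$ is a
  comodule. The differential of $BM$ is the sum of the singular
  boundary, up to sign, and the map induced by the differential of $M$.
  Accordingly, the differential of $C_{\bullet}(M)$ has two kinds of
  components. The first are, up to sign, induced by the boundary edges
  $v^{a}_{p}\to v^{a}_{p-1}$. The second are linear combinations of
  maps induced by morphisms of pairs $v^{a}_{p}\to v^{b}_{p}$, with
  $|b|=|a|-1$. Edges induce morphisms of comodules, by~\eqref{eq:Nrel}.
  So $C_{\bullet}(M)$ is a complex of comodules, and (C2) makes
  $\h_{0}(BM)$ a comodule. For the same reason, cellular chain maps
  induce morphisms of comodules.

  Let $f:M\to M'$ be any chain map, and give $M$ and $M'$ arbitrary
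  cellular structures. By Lemma~\ref{lem:structure}, $M'$ has another
  cellular structure, denoted $M''$, for which both $f:M\to M''$ and
  $\id:M'\to M''$ are cellular. The maps
  \[
    \h_{0}(BM)\to\h_{0}(BM'')\leftarrow\h_{0}(BM')
  \]
  are morphisms of comodules and the second is the identity on
  underlying modules. This proves~(1). Taking $f=\id$ shows that the
  comodule structure does not depend on the cellular structure.

  For~(2), let $v=(X,Z,n)$. Choose a cellular filtration of $Z$ with
  $Z_{n-1}=Z$. Put $X_{p}=Z_{p}$ for $p<n$ and $X_{p}=X$ for $p\geq n$.
  This is a cellular structure on $M_{v}$ with $W_{0}M_{v}=M_{v}$. The
  map in question is the inclusion of $\h_{0}(BM_{v})$ in
  $C_{0}(M_{v})$, followed by the projection to the summand $\h(v)$.
  Both are morphisms of comodules.
\end{proof}

\section{Main result}\label{sec:main}

We can now prove the theorem. It follows from
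Propositions~\ref{pro:surjective} and~\ref{pro:retraction}, which we
establish afterwards.

\begin{thm}\label{thm:main}
  Let $\Lambda$ be a principal ideal domain. Then
  $\varphi:\HNe\to\HAe$ is an isomorphism of bialgebras. It induces an
  isomorphism of Hopf algebras $\HN\cong\HA$, and hence an isomorphism
  $\GA\cong\GN$ of affine group schemes over $\Lambda$.
\end{thm}
\begin{proof}
  The map $\varphi$ is a morphism of bialgebras by
  Proposition~\ref{pro:phi}. It is surjective by
  Proposition~\ref{pro:surjective} and injective by
  Proposition~\ref{pro:retraction}. Since $\varphi(\sN)=\sA$, it
  induces an isomorphism of bialgebras from $\HN=\HNe[\sN^{-1}]$ to
  $\HAe[\sA^{-1}]$, and the latter is $\HA$ by Fact~\ref{fac:ayoub}(3).
  An isomorphism of bialgebras automatically respects antipodes.
\end{proof}

Both propositions use the same description of $\HAe$. Choose a
semi-free resolution of the restriction of $E$ to $\Aff$, and regard it
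as a semi-free complex $P$ on $\Var$. By the Yoneda lemma it comes with
a chain map $q:P\to E$, which is a quasi-isomorphism on affine
varieties. By Lemma~\ref{lem:descent}, $Bq$ is invertible. Hence
\begin{equation}\label{eq:colimit}
  \h_{j}(BE)=\varinjlim_{M\subset P}\h_{j}(BM)
\end{equation}
for all $j$, where $M$ runs through the finite subcomplexes of $P$.
These are affine complexes.

\begin{pro}\label{pro:surjective}
  The map $\varphi$ is surjective.
\end{pro}
\begin{proof}
  By~\eqref{eq:colimit}, every element of $\HAe$ has the form
  $\langle M,\gamma,\omega\rangle$, with $M$ an affine complex and
  $\omega^{\sharp}=q|_{M}$. Choose a cellular structure on $M$, and
  consider the inclusion and the projection
  \[
    M\xleftarrow{\ \iota\ }W_{0}M\xrightarrow{\ \pi\ }\gr_{0}M .
  \]
  We apply (C1) twice. Since $\h_{0}(BM/BW_{0}M)=0$, we can write
  $\gamma=\iota_{*}\gamma'$. Since there are no non-zero morphisms
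  $BW_{-1}M\to\Lambda$, we can write
  $\omega\circ B\iota=\omega'\circ B\pi$. Then~\eqref{eq:Arel} gives
  \[
    \langle M,\gamma,\omega\rangle
    =\langle W_{0}M,\gamma',\omega\circ B\iota\rangle
    =\langle\gr_{0}M,\pi_{*}\gamma',\omega'\rangle .
  \]
  By~\eqref{eq:gr}, $\gr_{0}M$ is a finite direct sum of objects
  $R(v)$. So the right-hand side is a sum of matrix coefficients of
  such objects, and these lie in the image of $\varphi$.
\end{proof}

\begin{pro}\label{pro:retraction}
  There is a linear map $\psi:\HAe\to\HNe$ with $\psi\varphi=\id$.
\end{pro}
\begin{proof}
  By Proposition~\ref{pro:comodule}(1), the colimit~\eqref{eq:colimit}
  for $j=0$ is one of $\HNe$-comodules. This makes $\HAe$ an
  $\HNe$-comodule, and we define $\psi$ as the composite
  \[
    \HAe\xrightarrow{\ \ca\ }\HNe\otimes\HAe
    \xrightarrow{\ \id\otimes\varepsilon\ }\HNe .
  \]
  Here and below, a morphism to $\Lambda$ and the linear form it
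  induces on $\h_{0}$ are denoted by the same letter.

  Let $M$ be any affine complex, and let $\omega:BM\to\Lambda$. As $q$
  is a quasi-isomorphism on affine varieties, there is a chain map
  $u:M\to P$ with $qu=\omega^{\sharp}$ in $\D(\Var)$. It lands in a
  finite subcomplex of $P$. By Proposition~\ref{pro:comodule}(1), the
  map
  \[
    \h_{0}(BM)\to\HAe,\qquad
    \gamma\mapsto\langle M,\gamma,\omega\rangle,
  \]
  is therefore a morphism of $\HNe$-comodules. Its composite with
  $\varepsilon$ is $\omega$. Consequently
  \begin{equation}\label{eq:psi}
    \psi\langle M,\gamma,\omega\rangle=(\id\otimes\omega)\,\ca(\gamma).
  \end{equation}
  Take $M=M_{v}$ for a cell $v$. By Proposition~\ref{pro:comodule}(2)
  and (N1), the formula becomes
  $\psi\varphi[v,\gamma,\omega]=[v,\gamma,\omega]$. The symbols of
  cells span $\HNe$, by Proposition~\ref{pro:cells}, so
  $\psi\varphi=\id$.
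\end{proof}

\begin{rem}\label{rem:connective}
  The same method reproves the vanishing in Fact~\ref{fac:ayoub}(2),
  which Ayoub obtains from his explicit model of the Betti spectrum.
  Let $j<0$, and let $M\subset P$ be a finite subcomplex with a
  cellular structure. By (C1), every class in $\h_{j}(BM)$ comes from
  $BW_{-1}M$, and
  \[
    \Hom_{\D(\Var)}(W_{-1}M,E)=\Hom_{\D(\Lambda)}(BW_{-1}M,\Lambda)=0 .
  \]
  So $\h_{j}(BM)\to\h_{j}(BE)$ is zero, and $\h_{j}(BE)=0$
  by~\eqref{eq:colimit}. This argument uses only
  Lemmas~\ref{lem:descent} and~\ref{lem:structure}.
\end{rem}

\begin{rem}
  Our isomorphism is the one of~\cite{CG}. Indeed, the morphism
  $\HAe\to\HNe$ of \cite[\S7.2]{CG} is constructed so as to carry
  Ayoub's coaction on $\h_{0}(BM)$ to the cellular one, when $M$ is a
  finite complex of smooth affine varieties. It therefore
  satisfies~\eqref{eq:psi} for such $M$. The matrix coefficients of
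  these complexes exhaust $\HAe$, as one sees by resolving $E$ on
  smooth affine varieties. So that morphism is $\psi=\varphi^{-1}$.
\end{rem}

\end{document}
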